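\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{A Short Proof of the Alon--Kim Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon and Kim conjectured in 1997 that, for fixed $k\ge t\ge1$, a $k$-uniform
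multihypergraph of maximum degree $\Delta$ whose edges pairwise share at most
$t$ vertices has chromatic index at most $(t-1+\frac1t+o(1))\Delta$. Qiao, Lu,
and Song recently proved this conjecture. We give a much shorter proof, based
on an explicit martingale and a counting lemma for nested sets. The proof only
requires that every set of $t+1$ vertices lie in $o(\Delta)$ edges, which is
the form of the conjecture proposed by Kahn.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

A \emph{multihypergraph} $H$ consists of a finite vertex set $V(H)$ and a
finite multiset $E(H)$ of nonempty subsets of $V(H)$, called edges. Its
\emph{rank} is the largest size of an edge. It is \emph{$k$-uniform} if all
edges have size $k$, and \emph{$t$-simple} if no two edges share more than $t$
vertices. For $U\subseteq V(H)$, let $d_H(U)$ count the edges containing $U$,
with multiplicity. Let $\Delta_j(H)$ be the maximum of $d_H(U)$ over sets of
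size $j$ (zero if there are none), and put $\Delta(H)=\Delta_1(H)$. A
\emph{matching} is a family of pairwise disjoint sets. The \emph{chromatic
index} $\chi'(H)$ is the least number of matchings that partition $E(H)$. We
write $[n]=\{1,\dots,n\}$, and we allow a partition to have empty classes.

Throughout the paper, the integers $k\ge t\ge1$ are fixed, all constants may
depend on them, and
\[
 C=t-1+\frac1t .
\]

A finite family $\cA$ of distinct nonempty sets is \emph{$M$-bounded} if its
members have size at most $k$ and each vertex lies in at most $M$ members. The
\emph{line graph} of $\cA$ joins two members when they intersect. Distances
between members and closed neighborhoods $N[a]$, $N[X]$ refer to this graph.
In an $M$-bounded family we have $|N[a]|\le kM$, so a ball of radius $R$ has at
most $(kM)^R$ members.

Let $A$ be the incidence matrix of $\cA$, so that $(Ax)_v=\sum_{a\ni v}x_a$ for
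$x\in\mathbb R^{\cA}$. We write $Ax\le Q$ when every coordinate of $Ax$ is at
most $Q$. For $X\subseteq\cA$, the \emph{nullity} $\nul(X)$ is the dimension of
the space of vectors in $\ker A$ that are supported on $X$. It is nondecreasing
in $X$, and
\begin{equation}\label{eq:nullity}
 \nul(X)\ge|X|-\Bigl|\bigcup X\Bigr| .
\end{equation}
The symbol $\|\cdot\|$ denotes the Euclidean norm and its operator norm.

\subsection{Background and main results}

Greedy coloring gives $\chi'(H)\le k\Delta(H)$ when $H$ has rank at most $k$.
Pippenger and Spencer~\cite{PS} showed that the factor $k$ drops to $1+o(1)$
for nearly regular uniform hypergraphs with small codegrees. We need the
following form of their theorem, which is contained in a result of
Kahn~\cite{Kahn}; see also~\cite[Section~2.1]{Survey}.

\begin{theorem}[\cite{PS,Kahn}]\label{thm:codegree}
For every $\alpha>0$ there are $\xi,D_0>0$ such that, for all $D\ge D_0$, every
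multihypergraph $H$ of rank at most $k$ with $\Delta(H)\le D$ and
$\Delta_2(H)\le\xi D$ satisfies $\chi'(H)\le(1+\alpha)D$.
\end{theorem}

With no assumption on codegrees, F\"uredi, Kahn, and Seymour~\cite{FKS} bounded
the fractional chromatic index of a $k$-uniform multihypergraph by
$(k-1+\frac1k)\Delta(H)$. Alon and Kim~\cite{AK} conjectured that
$\chi'(H)\le(C+o(1))\Delta(H)$ for $k$-uniform, $t$-simple $H$. They proved
this when the edges pairwise intersect, and they showed that $C$ cannot be
lowered when a projective plane of order $t-1$ exists. Frederickson, Hao, and
Kelly~\cite{FHK} obtained partial results for $k=3$ and for $t=k$. Qiao, Lu,
and Song~\cite{QLS} then settled the conjecture.

\begin{theorem}[\cite{QLS}]\label{thm:AK}
For every $\varepsilon>0$, all $k$-uniform, $t$-simple multihypergraphs $H$
whose maximum degree is large enough in terms of $k,t,\varepsilon$ satisfy
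$\chi'(H)\le(t-1+\frac1t+\varepsilon)\Delta(H)$.
\end{theorem}

The purpose of this paper is to give a simpler proof. We prove the theorem in
the following form, which was conjectured by Kahn (see~\cite{AK}
and~\cite[Section~2.1]{Survey}).

\begin{theorem}\label{thm:main}
For all integers $k\ge t\ge1$ and every $\varepsilon>0$, there are
$\delta,\Delta_0>0$ such that the following holds for all $\Delta\ge\Delta_0$.
If $H$ is a multihypergraph of rank at most $k$ with $\Delta(H)\le\Delta$ and
$\Delta_{t+1}(H)\le\delta\Delta$, then
\[
 \chi'(H)\le\Bigl(t-1+\frac1t+\varepsilon\Bigr)\Delta .
\]
\end{theorem}

A $t$-simple multihypergraph has $\Delta_{t+1}(H)\le1$, so
\textbf{Theorem~\ref{thm:main}} implies \textbf{Theorem~\ref{thm:AK}}. This
extension is not stated in~\cite{QLS}, although the method there appears to
allow it as well. The only results that we use without proof are
\textbf{Theorem~\ref{thm:codegree}}, which is also used in~\cite{QLS}, the
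bounded differences inequality, and the local lemma.

\subsection{Overview of the proof}

We first treat hypergraphs in which each edge falls into clusters that are far
from one another.

\begin{lemma}\label{lem:separated}
For all positive integers $M,c$ and every $\eta>0$, there are integers
$\rho\ge2$ and $D_0$ such that the following holds for all real $D\ge D_0$.
Let $H$ be a multihypergraph of rank at most $k$, and let $\Gamma$ be a graph
on $V(H)$. Suppose that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Delta(H)\le D$, $\Delta_{t+1}(H)\le c$, and $\Delta(\Gamma)\le M$;
\item if two distinct vertices $u,v$ of an edge of $H$ are nonadjacent in
$\Gamma$, then $\dist_\Gamma(u,v)>\rho$ and $d_H(\{u,v\})\le c$.
\end{enumerate}
Then $\chi'(H)\le(C+\eta)D$.
\end{lemma}

Under condition (ii), each edge $e$ splits into the components of $\Gamma[e]$,
which we call its \emph{parts}. The proof of \textbf{Theorem~\ref{thm:main}}
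has three steps.

\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textbf{Section~\ref{s:matchings}} rounds weights on the parts to random
matchings, losing a factor of about $C$, in such a way that distant parts are
selected independently. A martingale moves the weights until their support has
small nullity. Such a support can be colored greedily, and a counting lemma
bounds the number of rounds that this takes.

\item \textbf{Section~\ref{s:separated}} samples many of these matchings and
assigns each edge to one that contains all its parts. After the parts are
contracted, each class has bounded codegrees and
\textbf{Theorem~\ref{thm:codegree}} applies. This proves
\textbf{Lemma~\ref{lem:separated}}.

\item \textbf{Section~\ref{s:main}} splits a general hypergraph into pieces
that satisfy the hypotheses of \textbf{Lemma~\ref{lem:separated}}.
\end{enumerate}

The general plan is due to Qiao, Lu, and Song~\cite{QLS}. We take from them the
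definition of parts through a gap in the codegrees, the use of boundedly many
local random matchings of parts, the weighting of edges by inverse
probabilities, and the reduction to \textbf{Theorem~\ref{thm:codegree}}. The
constant $C$ comes from the counting argument of~\cite{FKS} and of Chan and
Lau~\cite{CL}, in the robust form that appears in~\cite{QLS}.

There are three simplifications. First, \textbf{Lemma~\ref{lem:walk}} replaces
the layered optimization problem, the gradient iteration, the perturbation and
volume estimates, and the use of Hall's theorem in~\cite{QLS}. Random walks in
the kernel of a constraint matrix are a familiar rounding
tool~\cite{LM,Bansal}; here we make the walk local by using a polynomial in
place of the projection onto the kernel. Second,
\textbf{Lemma~\ref{lem:nested}} turns an estimate on average into an estimate
for every member, a step for which~\cite{QLS} uses a decomposition into scales
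and Brouwer's theorem. Its proof is in the spirit of Baker's shifting
technique~\cite{Baker} and of the ``toast'' constructions of Borel
combinatorics (see~\cite{CM}). Third, by splitting $H$ before making any random
choice, we make the parts of an edge exactly independent. The Poisson sampling,
resampling estimates, variance bound, and truncation in~\cite{QLS} are then
unnecessary.

\section{Auxiliary Lemmas}\label{s:aux}

We begin with the bounded differences inequality and the local lemma.

\begin{lemma}[\cite{McD}]\label{lem:mcd}
Let $Z$ be a function of at most $n$ independent random variables, and suppose
that changing one variable changes $Z$ by at most $b$. Then
$\PP(|Z-\EE Z|\ge u)\le2\exp(-2u^2/(nb^2))$ for all $u>0$.
\end{lemma}

\begin{lemma}[\cite{AS}]\label{lem:lll}
Consider finitely many events of probability at most $p$, each determined by
some members of a family of independent random variables. If each event shares
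variables with at most $b$ others and $\mathrm ep(b+1)\le1$, then with positive
probability none of the events occurs.
\end{lemma}

The next lemma rounds a fractional partition of the edges. Its proof is the
argument of Beck and Fiala~\cite{BF}.

\begin{lemma}\label{lem:split}
Let $H$ have rank at most $k$, and let $z_1,\dots,z_n:E(H)\to[0,\infty)$
satisfy $\sum_jz_j(e)\ge1$ for every edge $e$. Then the edges of $H$ can be
partitioned into multihypergraphs $H_1,\dots,H_n$ on $V(H)$ such that
$z_j(e)>0$ for all $e\in E(H_j)$ and
\[
 d_{H_j}(U)\le\sum_{e\supseteq U}z_j(e)+2^{k+1}
 \qquad(j\in[n],\ \emptyset\ne U\subseteq V(H)).
\]
\end{lemma}

\begin{proof}
After decreasing some values, we may assume that $\sum_jz_j(e)=1$ for all $e$.
Call a variable $z_j(e)$ \emph{fractional} if it lies in $(0,1)$. Call a sum
$\sum_{e\supseteq U}z_j(e)$ \emph{crowded} if it has more than $2^{k+1}$
fractional terms.

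Suppose that there are $f>0$ fractional variables. An edge with a fractional
variable has at least two, so there are at most $f/2$ such edges. Each variable
occurs in fewer than $2^k$ sums, so fewer than $f/2$ sums are crowded. Hence we
can move the fractional variables along a line that preserves the equations
$\sum_jz_j(e)=1$ and all crowded sums. We stop when one of them reaches $0$ or
$1$, and we repeat until no variable is fractional. The final values define the
partition. Each sum is constant while it is crowded, and afterwards it grows by
at most $2^{k+1}$ in total.
\end{proof}

In the last lemma of this section, $\Phi(X)$ should be thought of as the set of
elements at which some procedure fails when it is run on $X$.

\begin{lemma}\label{lem:nested}
Let $K,P$ be positive integers, and let $G$ be a graph on a finite set $V$ whose
closed neighborhoods have size at most $K$. Let $\Phi:2^V\to2^V$ be monotone
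under inclusion, with
\[
 \Phi(X)\subseteq X\quad\text{and}\quad
 |\Phi(X)|\le\tfrac12(2K)^{-P}|X|\qquad(X\subseteq V).
\]
Then there is a partition $V=V_1\cup\dots\cup V_P$ such that
$\Phi(Z)=\emptyset$ whenever $Z$ is the vertex set of a component of one of the
graphs $G-V_\ell$.
\end{lemma}

\begin{proof}
Start with $X_i=V$ for all integers $i\le0$ and $X_i=\emptyset$ for $i>0$.
Repeatedly make the simultaneous replacements
\[
 X_i\leftarrow N[X_{i+1}]\cup\Phi(X_{i-P})\qquad(i>0).
\]
The first step can only enlarge the sets, and by monotonicity the same is true
of every later step. The bounds $|X_i|\le(2K)^{-i}|V|$, $i\in\mathbb Z$, hold
at the start and are preserved, because
\[
 K(2K)^{-i-1}+\tfrac12(2K)^{-P}(2K)^{P-i}=(2K)^{-i}.
\]
Thus the process stabilizes. The final sets are empty for large $i$, and they
satisfy $N[X_{i+1}]\subseteq X_i$ and $\Phi(X_i)\subseteq X_{i+P}$ for all
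$i\in\mathbb Z$.

Put $h(a)=\max\{i:a\in X_i\}$ and $V_\ell=\{a:h(a)\equiv\ell\pmod P\}$. The
values of $h$ at adjacent vertices differ by at most one. For each component
$Z$ of $G-V_\ell$, there is therefore an $i$ such that $i<h<i+P$ on $Z$. Then
$Z\subseteq X_i\setminus X_{i+P}$, and so
$\Phi(Z)\subseteq Z\cap\Phi(X_i)\subseteq Z\cap X_{i+P}=\emptyset$.
\end{proof}

\section{Constructing local random matchings}\label{s:matchings}

\begin{definition}\label{def:local}
A random vector $(Z_a)_{a\in\cA}$ is \emph{$R$-local} if there are independent
random variables $(\omega_b)_{b\in\cA}$, called \emph{seeds}, such that each
$Z_a$ is a function of the seeds $\omega_b$ with $\dist(a,b)\le R$. A random
subfamily of $\cA$ is $R$-local if its indicator vector is.
\end{definition}

The definition restricts only the use of randomness. The functions may depend
in any way on $\cA$ and on other deterministic data.

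\begin{proposition}\label{prop:matching}
For all positive integers $M,P,Q$ there is a positive integer $R$ with the
following property. Let $\cA$ be $M$-bounded, and let $x\in[0,\infty)^{\cA}$
satisfy $Ax\le Q$, with $x_a<1$ whenever $|a|>t$. Put
$q=\lfloor CQ\rfloor+4kM$. Then there are a deterministic partition
$\cA=\cA_1\cup\dots\cup\cA_P$ and $R$-local random matchings
$S_1,\dots,S_P\subseteq\cA$ such that
\begin{equation}\label{eq:marginal}
 \PP(a\in S_\ell)\ge\frac{x_a+1}{q}
 \qquad(\ell\in[P],\ a\in\cA\setminus\cA_\ell).
\end{equation}
\end{proposition}

In the rest of this section we write $K=kM$.

\subsection{Reducing the nullity of the support}

\begin{lemma}\label{lem:walk}
For all positive integers $M,Q$ and every $\gamma>0$ there is an integer $R_0$
with the following property. If $\cA$ is $M$-bounded and
$x\in[0,\infty)^{\cA}$ satisfies $Ax\le Q$, then there is an $R_0$-local random
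vector $\mu\in\mathbb Z_{\ge0}^{\cA}$ such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $A\mu\le Q$, and $\mu_a=0$ whenever $x_a<1$;
\item $\EE\mu_a\ge x_a-2$ for every $a\in\cA$;
\item $\EE\nul(X\cap\supp\mu)\le\gamma|X|$ for every fixed $X\subseteq\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=\lceil(Q^2+1)/\gamma\rceil$, $m=\tau Kk(Q+1)$, and $n=4^m\tau$. For
$F\subseteq\cA$, let $A_F$ consist of the columns of $A$ indexed by $F$, and
define
\[
 T_F=\bigl(I-K^{-1}A_F^{\mathsf T}A_F\bigr)^m .
\]
We extend $T_F$ by zeros to a symmetric matrix indexed by $\cA$. The matrix
$A_F^{\mathsf T}A_F$ is positive semidefinite and has entries $|a\cap b|$. Its
row sums are at most $K$, so its eigenvalues lie in $[0,K]$. It follows that
\begin{enumerate}[label=(\alph*)]
\item the absolute values in each row of $T_F$ sum to at most $2^m$;
\item $T_F$ fixes every vector of $\ker A$ that is supported on $F$;
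\item $\|AT_F\|^2\le K\max_{0\le\lambda\le1}\lambda(1-\lambda)^{2m}\le K/m$.
\end{enumerate}

\smallskip\emph{The martingale.}
Let $g^0,\dots,g^{n-1}$ be independent uniform vectors in $\{-1,1\}^{\cA}$.
Starting from $y^0=x$, define
\[
 F_i=\{a:y^i_a\ge1\},\qquad y^{i+1}=y^i+2^{-m}T_{F_i}g^i ,
\]
and put $y=y^n$. Only the coordinates in $F_i$ move at step $i$, and by (a)
they move by at most one. Hence $y\ge0$ and
$F_0\supseteq F_1\supseteq\dots\supseteq F_n$. The value $y^{i+1}_a$ is
determined by the coordinates of $y^i$ and $g^i$ within distance $m$ of $a$.
Thus $y$ is $mn$-local, with seeds $\omega_b=(g^0_b,\dots,g^{n-1}_b)$.

The sequence $(y^i)$ is a martingale, so $\EE y=x$ and the increments are
orthogonal. Put $\beta=A(y-x)$. Then $\EE\beta_v=0$ for every vertex $v$. By
(c), each row of $AT_{F_i}$ has squared norm at most $K/m$, and therefore
\begin{equation}\label{eq:load}
 \EE\beta_v^2\le n4^{-m}\frac Km=\frac1{k(Q+1)} .
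\end{equation}
For $v\in a$ we have $0\le y_a\le(Ay)_v\le Q+\beta_v$. Writing $\mathbf e_a$
for the standard unit vector, we obtain
\begin{equation}\label{eq:energy}
 4^{-m}\sum_{i<n}\EE\|T_{F_i}\mathbf e_a\|^2
 =\Var y_a\le\EE(Q+\beta_v)^2\le Q^2+1 .
\end{equation}

\smallskip\emph{The integer vector.}
Let $\mu_a=\lfloor y_a\rfloor$ if $\beta_v<1$ for all $v\in a$, and let
$\mu_a=0$ otherwise. This vector is $R_0$-local for $R_0=mn+1$. The integer
$(A\mu)_v$ is less than $Q+1$ if $\beta_v<1$, and it is zero otherwise. Since
also $\supp\mu\subseteq F_n\subseteq F_0$, we have (i).

If $v\in a$ and $\beta_v\ge1$, then $y_a\le Q+\beta_v\le(Q+1)\beta_v^2$. So in
all cases $\mu_a\ge y_a-1-(Q+1)\sum_{v\in a}\beta_v^2$, and (ii) follows
from~\eqref{eq:load}.

For (iii), put $\nu=\nul(X\cap\supp\mu)$. By (b), each $T_{F_i}$ is the
identity on a $\nu$-dimensional subspace of $\mathbb R^X$. The sum of
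$\|T_{F_i}u\|^2$ over the vectors $u$ of an orthonormal basis of $\mathbb R^X$
does not depend on the basis. Hence
$\nu\le\sum_{a\in X}\|T_{F_i}\mathbf e_a\|^2$ for every $i<n$. Summing over $i$
and using~\eqref{eq:energy} gives $\tau\,\EE\nu\le(Q^2+1)|X|$, as required.
\end{proof}

\subsection{Removing light members and choosing the matchings}

Given $\mu\in\mathbb Z_{\ge0}^{\cA}$ with $A\mu\le Q$ and a subfamily
$Y\subseteq\cA$, we call $a\in Y$ \emph{light in $Y$} if
\[
 \sum_{b\in N[a]\cap Y}\mu_b\le CQ .
\]
The next lemma is the counting argument from~\cite{FKS,CL,QLS}.

\begin{lemma}\label{lem:light}
If all members of $Y$ have size at most $t$ and exactly $\lambda$ of them are
light in $Y$, then $|Y|\le(t+1)(\nul(Y)+t\lambda)$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of $\bigcup Y$ that lie in at most $t$ members
of $Y$. Counting incidences and using~\eqref{eq:nullity}, we get
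\[
 t|Y|\ge(t+1)\Bigl(\Bigl|\bigcup Y\Bigr|-|U|\Bigr)
 \ge(t+1)\bigl(|Y|-\nul(Y)-|U|\bigr).
\]
Thus $|Y|\le(t+1)(\nul(Y)+|U|)$, and it remains to show that $|U|\le t\lambda$.

For $v\in U$, choose a member $a\in Y$ containing $v$ with $\mu_a$ as large as
possible. The sum $\sigma=\sum_{b\in Y,\,b\ni v}\mu_b$ is at most
$\min\{Q,t\mu_a\}$. Considering the other vertices of $a$ one at a time gives
\[
 \sum_{b\in N[a]\cap Y}\mu_b\le\sigma+(t-1)(Q-\mu_a)
 \le(t-1)Q+\frac\sigma t\le CQ .
\]
So every vertex of $U$ lies in a light member, and $|U|\le t\lambda$.
\end{proof}

\begin{proof}[Proof of \textbf{Proposition~\ref{prop:matching}}]
Choose $\gamma>0$ and a positive integer $J$ such that
\begin{equation}\label{eq:gammaJ}
 Q(t+1)\Bigl(\gamma+\frac tJ\Bigr)\le\tfrac12(2K)^{-P}.
\end{equation}
Take $R_0$ and $\mu$ from \textbf{Lemma~\ref{lem:walk}}. By part (i) of that
lemma, all members of $\supp\mu$ have size at most $t$.

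\smallskip\emph{The partition.}
For $X\subseteq\cA$, put $Y_0=X\cap\supp\mu$, and obtain $Y_{j+1}$ from $Y_j$
by removing all members that are light in $Y_j$. Write $\core(X)=Y_J$. For each
value of $\mu$, the core is monotone in $X$, since a light member of a family
is light in every subfamily that contains it.

One of the first $J$ rounds removes at most $|X|/J$ members. Applying
\textbf{Lemma~\ref{lem:light}} in that round gives
$|\core(X)|\le(t+1)(\nul(Y_0)+t|X|/J)$. By
\textbf{Lemma~\ref{lem:walk}}(iii) and~\eqref{eq:gammaJ}, the deterministic set
\[
 \Phi(X)=\{a\in X:\PP(a\in\core(X))>1/Q\}
\]
therefore satisfies
$|\Phi(X)|\le Q\,\EE|\core(X)|\le\frac12(2K)^{-P}|X|$. The map $\Phi$ is
monotone. Let $\cA_1,\dots,\cA_P$ be the partition obtained by applying
\textbf{Lemma~\ref{lem:nested}} to $\Phi$ and the line graph of $\cA$.

Fix $\ell\in[P]$, and form $Y_0,\dots,Y_J$ from $X=\cA\setminus\cA_\ell$. The
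removal process acts separately on each component $Z$ of the line graph of $X$,
and $\Phi(Z)=\emptyset$. Hence $\PP(a\in Y_J)\le1/Q$ for all $a\in X$. Put
$\mu'_a=\mu_a$ for $a\in Y_0\setminus Y_J$, and $\mu'_a=0$ for all other
$a\in\cA$. Since $\mu_a\le Q$, we have
\begin{equation}\label{eq:muprime}
 \EE\mu'_a\ge\EE\mu_a-1\ge x_a-3\qquad(a\in\cA\setminus\cA_\ell).
\end{equation}

\smallskip\emph{The matchings.}
We give each $a\in\cA$ a set of $\mu'_a+4$ labels from $[q]$, so that
intersecting members receive disjoint sets. Process the groups
\[
 \cA\setminus(Y_0\setminus Y_J),\quad Y_{J-1}\setminus Y_J,\quad\dots,\quad
 Y_0\setminus Y_1
\]
in this order. Each group is processed in $K$ stages, according to a fixed
proper $K$-coloring of the line graph. Each member $a$ has its own independent,
uniformly random ordering of $[q]$. In its stage, $a$ takes the first
$\mu'_a+4$ labels that no neighbor holds.

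To see that this is possible, add up $\mu'_b$ over $a$ and its previously
processed neighbors. The total is zero if $a$ is in the first group. It is at
most $\lfloor CQ\rfloor$ if $a\in Y_j\setminus Y_{j+1}$, because $a$ is then
light in $Y_j$. These members thus need at most $\lfloor CQ\rfloor+4K=q$ labels
altogether.

Let $S_\ell$ be the matching formed by the members that hold the label $1$. The
group of $a$ and the number $\mu'_a$ are determined by the coordinates of $\mu$
within distance $J$ of $a$, and each stage consults only neighbors. Once the
orderings are added to the seeds, $S_\ell$ is therefore $R$-local for
$R=R_0+J+(J+1)K$. Given $\mu$, the distribution of the labeling is invariant
under permutations of $[q]$. Thus $\PP(a\in S_\ell)=(\EE\mu'_a+4)/q$,
and~\eqref{eq:marginal} follows from~\eqref{eq:muprime}.
\end{proof}

\section{Selecting parts and reducing to small codegree}\label{s:separated}

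\begin{proof}[Proof of \textbf{Lemma~\ref{lem:separated}}]
Choose integers $P>k$ and $Q$ so large that $q=\lfloor CQ\rfloor+4k2^M$
satisfies
\begin{equation}\label{eq:PQ}
 \frac{P}{P-k}\cdot\frac qQ<C+\eta .
\end{equation}
Take $R$ from \textbf{Proposition~\ref{prop:matching}} with parameters
$2^M,P,Q$, and put $\rho=2R+1$. Asymptotic notation below refers to
$D\to\infty$, and all estimates are uniform in $H$ and $\Gamma$.

\smallskip\emph{The parts.}
For $f\in E(H)$, let $B(f)$ consist of the vertex sets of the components of
$\Gamma[f]$. Let $\cA=\bigcup_fB(f)$ be the family of all these parts. By (ii)
and $\rho\ge2$, every part is a clique of $\Gamma$, so $\cA$ is $2^M$-bounded.
Moreover, distinct parts $a,b\in B(f)$ satisfy
\begin{equation}\label{eq:far}
 \dist(a,b)>2R\qquad\text{and}\qquad|\{e\in E(H):a,b\in B(e)\}|\le c .
\end{equation}
Both statements follow by applying (ii) to $u\in a$ and $v\in b$. For the
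first, note that a path of length at most $2R$ from $a$ to $b$ would give
$\dist_\Gamma(u,v)\le2R+1$.

Let $d_a$ be the number of edges $f$ with $a\in B(f)$, and put $x_a=Qd_a/D$.
Then $(Ax)_v=Qd_H(\{v\})/D\le Q$. If $|a|>t$, then $x_a\le Qc/D<1$ for large
$D$. Take $\cA_\ell$ and $S_\ell$, $\ell\in[P]$, from
\textbf{Proposition~\ref{prop:matching}}. Let $E_\ell$ consist of the edges of
$H$ that have no part in $\cA_\ell$. Every edge belongs to $E_\ell$ for at
least $P-k$ values of $\ell$.

\smallskip\emph{Sampling the matchings.}
Fix $\ell$, and write $p_a=\PP(a\in S_\ell)$. By~\eqref{eq:far}, the selections
of the parts of one edge depend on disjoint sets of seeds. Together
with~\eqref{eq:marginal}, this gives
\[
 p_f:=\PP(B(f)\subseteq S_\ell)=\prod_{a\in B(f)}p_a\ge q^{-k}
 \qquad(f\in E_\ell).
\]
Take $s=\lceil\sqrt D\rceil$ independent copies $S_{\ell,1},\dots,S_{\ell,s}$
of $S_\ell$. For $j\in[s]$, $f\in E_\ell$, and $a\in\cA\setminus\cA_\ell$,
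define
\[
 w_{\ell,j}(f)=\frac{\ind_{\{B(f)\subseteq S_{\ell,j}\}}}{p_f},\qquad
 W_{\ell,j}(a)=\sum_{e\in E_\ell:\,a\in B(e)}
 \frac{\ind_{\{B(e)\setminus\{a\}\subseteq S_{\ell,j}\}}}{p_e}.
\]
We claim that, with positive probability, all such $f,a,j$ satisfy
\begin{equation}\label{eq:good}
 \sum_{i=1}^sw_{\ell,i}(f)\ge s-s^{2/3}
 \qquad\text{and}\qquad
 W_{\ell,j}(a)\le\frac{qD}{Q}+D^{2/3}.
\end{equation}

The first sum has $s$ independent terms, each with mean one and with values in
$[0,q^k]$. By \textbf{Lemma~\ref{lem:mcd}}, the first inequality fails with
probability $\exp(-\Omega(D^{1/6}))$.

By independence and~\eqref{eq:marginal}, we have
$\EE W_{\ell,j}(a)=d_a/p_a\le qD/Q$. Balls of radius $R$ in $\cA$ have size
$O(1)$, so $W_{\ell,j}(a)$ depends on $O(D)$ seeds. One seed affects the
selection of $O(1)$ parts $b\ne a$, and by~\eqref{eq:far} each such $b$ occurs
in at most $c$ terms. Changing one seed therefore changes $W_{\ell,j}(a)$ by
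$O(1)$. By \textbf{Lemma~\ref{lem:mcd}}, the second inequality fails with
probability $\exp(-\Omega(D^{1/3}))$.

Each inequality in~\eqref{eq:good} involves $O(D)$ seeds, counting all $s$
copies. Each seed is involved in $O(D)$ inequalities, because only $O(D)$ edges
have a part within distance $R$ of a given part. Thus each inequality shares
seeds with $O(D^2)$ others, and \textbf{Lemma~\ref{lem:lll}} proves the claim.

\smallskip\emph{Coloring the edges.}
For each $\ell$, fix an outcome satisfying~\eqref{eq:good}. Put
\[
 z_{\ell,j}(f)=\frac{w_{\ell,j}(f)}{(P-k)(s-s^{2/3})}\quad(f\in E_\ell),
 \qquad z_{\ell,j}(f)=0\quad(f\notin E_\ell).
\]
Then $\sum_{\ell,j}z_{\ell,j}(f)\ge1$ for every edge $f$, and
\textbf{Lemma~\ref{lem:split}} partitions $H$ into $Ps$ multihypergraphs
$H_{\ell,j}$. A vertex $v$ lies in at most one part $a$ of the matching
$S_{\ell,j}$, and every edge $f\ni v$ with $z_{\ell,j}(f)>0$ has $a\in B(f)$.
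If there are such edges, then $a\notin\cA_\ell$ and their weights
$w_{\ell,j}(f)$ sum to at most $W_{\ell,j}(a)$. Consequently
\[
 \Delta(H_{\ell,j})\le D':=\frac{qD/Q+D^{2/3}}{(P-k)(s-s^{2/3})}+2^{k+1}
 =(1+o(1))\frac{qD}{(P-k)Qs}.
\]

All parts of edges of $H_{\ell,j}$ belong to the matching $S_{\ell,j}$. Two
such edges therefore intersect exactly when they have a part in common. So
$H_{\ell,j}$ has the same chromatic index as the multihypergraph on
$S_{\ell,j}$ with edges $B(f)$, $f\in E(H_{\ell,j})$. The latter has rank at
most $k$, maximum degree at most $D'$, and, by~\eqref{eq:far}, codegrees at
most $c$. Since $D'\to\infty$, \textbf{Theorem~\ref{thm:codegree}} gives
$\chi'(H_{\ell,j})\le(1+o(1))D'$. Adding these bounds and
using~\eqref{eq:PQ}, we conclude that, for large $D$,
\[
 \chi'(H)\le(1+o(1))PsD'=(1+o(1))\frac{P}{P-k}\cdot\frac qQ\,D
 \le(C+\eta)D .\qedhere
\]
\end{proof}

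\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}
\label{s:main}

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:main}}]
Put $c=2^{k+1}+1$. Choose $\eta>0$ and an integer $L>k^2$ such that
\begin{equation}\label{eq:L}
 \frac{L}{L-k^2}(1+\eta)(C+\eta)<C+\varepsilon .
\end{equation}
Set $M_1=1$. For $i=1,\dots,L$ in turn, let $\rho_i$ and $D_i$ be the integers
$\rho$ and $D_0$ given by \textbf{Lemma~\ref{lem:separated}} for $M_i,c,\eta$.
Increase $D_i$ so that $D_i\ge c/\eta$, and put
$M_{i+1}=(M_i+1)^{\rho_i}+kD_i$. Finally, let $\delta=1/\max_iD_i$. These
constants depend only on $k,t,\varepsilon$.

Let $H$ satisfy the hypotheses of the theorem. We define graphs
$\Gamma_1\subseteq\dots\subseteq\Gamma_{L+1}$ on $V(H)$. The graph $\Gamma_1$
has no edges, and distinct vertices $u,v$ are adjacent in $\Gamma_{i+1}$ when
\[
 \dist_{\Gamma_i}(u,v)\le\rho_i\qquad\text{or}\qquad
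 d_H(\{u,v\})>\Delta/D_i .
\]
Since $\sum_{u\ne v}d_H(\{u,v\})\le k\Delta$ for each $v$, induction gives
$\Delta(\Gamma_i)\le M_i$. Call an edge of $H$ \emph{$i$-good} if it contains
no pair from $E(\Gamma_{i+1})\setminus E(\Gamma_i)$. These $L$ sets of pairs
are disjoint, so every edge is $i$-good for at least $L-k^2$ values of
$i\in[L]$.

Put $n_i=\lceil\Delta/((L-k^2)D_i)\rceil$. For $i\in[L]$ and $j\in[n_i]$, let
$z_{i,j}(e)=D_i/\Delta$ if $e$ is $i$-good, and let $z_{i,j}(e)=0$ otherwise.
Then $\sum_{i,j}z_{i,j}(e)\ge1$ for all $e$. By
\textbf{Lemma~\ref{lem:split}}, we can partition $H$ into multihypergraphs
$H_{i,j}$ such that all edges of $H_{i,j}$ are $i$-good and
\[
 d_{H_{i,j}}(U)\le\frac{D_i}{\Delta}\,d_H(U)+2^{k+1}
 \qquad(\emptyset\ne U\subseteq V(H)).
\]
In particular, $\Delta(H_{i,j})\le(1+\eta)D_i$ and
$\Delta_{t+1}(H_{i,j})\le c$.

Suppose that two distinct vertices $u,v$ of an edge of $H_{i,j}$ are
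nonadjacent in $\Gamma_i$. As the edge is $i$-good, they are also nonadjacent
in $\Gamma_{i+1}$. Hence $\dist_{\Gamma_i}(u,v)>\rho_i$ and
$d_H(\{u,v\})\le\Delta/D_i$, and the latter bound gives
$d_{H_{i,j}}(\{u,v\})\le c$. Thus \textbf{Lemma~\ref{lem:separated}} applies to
$H_{i,j}$ and $\Gamma_i$ with $D=(1+\eta)D_i$. Coloring the pieces with
disjoint sets of colors, we obtain
\[
 \chi'(H)\le\sum_{i=1}^Ln_i(C+\eta)(1+\eta)D_i
 \le(1+\eta)(C+\eta)\Bigl(\frac{L\Delta}{L-k^2}+\sum_{i=1}^LD_i\Bigr).
\]
By~\eqref{eq:L}, this is at most $(C+\varepsilon)\Delta$ once $\Delta$ is large
in terms of $k,t,\varepsilon$.
\end{proof}

\end{document}
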